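# Le Cam's method without linearity: the exact minimax risk of symmetric functionals, with applications to estimating the unseen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Cam's two-point bound is known to be tight, up to constant factors, for affine functionals on convex models. We show that in sampling from discrete distributions, symmetry can replace both assumptions, and the bound becomes exact. Suppose $n$ observations are drawn from each of $d=o(\log n)$ populations. For every Lipschitz label-invariant functional, linear or not, the minimax error equals half of a two-point modulus, up to a uniformly vanishing remainder. The modulus is explicit: the data determine a Bessel transform of the unlabeled distributions on the simplex $x_1+\dots+x_d\le(1+o(1))\,n\ln n$, and nothing more. The same description gives the minimax risk under every bounded Lipschitz loss, and one confidence set that is locally unimprovable at every distribution. The condition $d=o(\log n)$ is sharp. For $d\ge c\log n$ there are functionals whose two-point bound vanishes while their risk does not.

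## 1 Introduction

If the data cannot separate two parameters, then any estimator of a functional errs by about half the gap between its two values. Donoho and Liu [DL91] and Polyanskiy and Wu [PW19] showed that this argument gives the right order for affine functionals on convex sets. The explanation in [PW19] is convex duality, which is unavailable for nonlinear functionals. This paper treats nonlinear functionals in the sampling model behind "estimating the unseen".

The parameter is a $d$-tuple of distributions on a common alphabet. We write it as a finite list $P=(p_i)$ of vectors in $\mathbb R_+^d$, where $p_{ia}$ is the probability of symbol $i$ in population $a$. Let $\Pi$ be the set of tuples with at most $k$ symbols, where $k=\infty$ is allowed. We draw $n$ independent observations from each population, and let $N_i\in\mathbb Z_+^d$ be the count vector of symbol $i$. As usual in symmetric problems, the data are the *profile*, the multiset of nonzero $N_i$.

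Write $|x|$ for the $\ell_1$ norm. The distance between unlabeled tuples is
$$\rho(P,Q)=\frac1d\min_\sigma\sum_i|p_i-q_{\sigma(i)}|\in[0,2],$$
where the lists are padded with zeros and $\sigma$ ranges over permutations. Let $T:\Pi\to\mathbb R$ be any functional that is 1-Lipschitz for $\rho$. After rescaling, examples include the mass of the $m$ most likely symbols, the distance to an arbitrary symmetric family, and the power of the Neyman–Pearson test between two populations. In general, such functionals are not sums over symbols. The minimax risk is
$$R^*(n)=\inf_{\hat T}\sup_{P\in\Pi}\mathbb E_P(\hat T-T(P))^2 .$$

Let $J(u)=J_0(2\sqrt u)=\sum_{m\ge0}(-u)^m/(m!)^2$, and define the *Bessel transform*
$$G_P(x)=\sum_i\Big(1-\prod_{a=1}^dJ(x_ap_{ia})\Big),\qquad x\in\mathbb R_+^d .$$
Our main result is that for $d=o(\log n)$, uniformly in $T$,
$$\sqrt{R^*(n)}=\tfrac12\sup\big\{T(P)-T(Q):\ G_P\approx G_Q\text{ on }|x|\le(1-o(1))\,n\ln n\big\}+o(1). \tag{1}$$
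Theorem 1 specifies the tolerance and the error terms.

Both halves of (1) come from the Laguerre polynomials $L_j$ and the bound $|L_j(t)|\le e^{t/2}$. Evaluated at the counts, these polynomials estimate $G_P(nt)/n$ with error about $e^{|t|/2}/\sqrt n$. Conversely, the frequency $t$ enters the expected profile with weight at most $e^{-|t|/2}$, against noise of relative size $1/\sqrt n$. The two thresholds coincide at $|t|=\ln n$. Neither argument involves $T$, which is why linearity is not needed.

We obtain three further results.

- *All losses and all instances.* The sampling experiment is as informative as a noiseless observation of $G_P$ on the simplex, for decision problems and for confidence sets (Corollary 2).
- *Sharp thresholds.* For an explicit power law on about $s$ symbols, tolerant testing at arbitrarily small fixed separation becomes possible exactly at $n\sim\frac{\pi^2}{4}s/\ln s$ (Corollary 5).
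- *The range of Le Cam's method.* It is asymptotically exact for all Lipschitz symmetric functionals if and only if $d=o(\log n)$ (Theorem 6).

### 1.1 Related work

For additive functionals, Valiant and Valiant [VV11] used linear programming duality to show that linear estimators are near-optimal. Polyanskiy and Wu [PW19] proved a version with universal constants for arbitrary kernels.

The closest result for nonlinear functionals is P. Valiant's canonical tester [Val11]. It handles every weakly continuous symmetric property of one or two distributions, and loses a factor $k^{o(1)}$ in sample size. The idea of perturbing a pair in $\ell_1$ until its profiles match comes from that paper. For Lipschitz functionals, we reduce the loss to $1+o(1)$ and identify the indistinguishable pairs.

Profile maximum likelihood [ADOS17, CSS19, HS21] and local moment matching [HJW18] are universal estimators. They attain the optimal order for the sorted distribution and for several specific properties. The resolution $1/(n\log n)$ appears, up to constants, in [VV16]. These results do not give the risk of an arbitrary functional. Raghunathan, Valiant and Zou [RVZ17] studied many populations and found that the accuracy of linear extrapolation does not depend on $d$. Theorem 6 shows that for nonlinear functionals $d$ matters.

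Bessel functions and Laguerre polynomials appear in the bias analysis of [OSW16], and Laguerre polynomials are used to compare Poisson mixtures in [WY19]. Soft cutoffs built from Poisson probabilities are used in [HS21]. Labeling a packing at random to create a hard functional is in the spirit of [Nem00].

### 1.2 Organization

Section 2 states the main theorem, reduces it to two propositions, and gives an application. Section 3 establishes the threshold in $d$. Section 4 proves the two propositions. Throughout, $C$ denotes absolute constants.

## 2 Few populations

Let $A$ be a sufficiently large absolute constant. Given an accuracy parameter $\epsilon>0$, put
$$\delta=\epsilon^{Ad},\qquad \eta=\frac{\ln(1/\delta)}{\ln n},\qquad B_\pm=(1\pm4\eta)\,n\ln n .$$
We assume
$$\epsilon\le\min\Big\{\frac14,\frac d{\ln n}\Big\},\qquad \eta\le\frac18,\qquad k\ge\epsilon^2n. \tag{2}$$
These conditions imply $\epsilon\le\eta$, $d\le\ln n$ and $n\ge\delta^{-8}$. Define
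$$\|G\|_B=\sup_{|x|\le B}\frac{|G(x)|}{1+|x|},\qquad \omega(B)=\sup\{T(P)-T(Q):\ P,Q\in\Pi,\ \|G_P-G_Q\|_B\le\delta\}.$$

**Theorem 1.** *Under (2), every 1-Lipschitz $T$ satisfies*
$$\max\Big\{\tfrac12\omega(B_-)-C\eta,\ \ \tfrac12\omega(B_+)-C\epsilon\Big\}\ \le\ \sqrt{R^*(n)}\ \le\ \tfrac12\omega(B_-)+\frac2{\sqrt n}.$$
*The upper bound is attained by the midpoint of the range of $T$ over the following set, which does not depend on $T$:*
$$\hat S=\{Q\in\Pi:\|\hat G-G_Q\|_{B_-}\le\delta/2\},\qquad \hat G(x)=\sum_i\Big(1-\prod_{a}L_{N_{ia}}(x_a/n)\Big).$$

Call $F(P)=\{Q\in\Pi:\|G_P-G_Q\|_{B_-}\le\delta\}$ the *fiber* of $P$.

**Corollary 2.** *Assume (2).*

*(a) Let $\ell(P,y)\in[0,1]$ be a loss on any action space, 1-Lipschitz in $P$. Its minimax risk is within $C\eta$ of*
$$\sup_{P\in\Pi}\ \inf_\mu\ \sup_{Q\in F(P)}\mathbb E_{y\sim\mu}\,\ell(Q,y).$$

*(b) Under every $P\in\Pi$, we have $P\in\hat S\subset F(P)$ with probability at least $1-1/n$.*

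*(c) For every $P\in\Pi$ there is a random $\tilde P\in\Pi$, with $\mathbb E\rho(P,\tilde P)\le C\eta$, having the following property. Let $S$ be any confidence set of level $1-\alpha$ over $\Pi$, and let $Q\in F(P)$. With data from $\tilde P$, the set $S$ comes within $\sqrt\eta$ of $Q$ with probability at least $1-\alpha-C\sqrt\eta$.*

**Remarks.**

1. If $d=o(\log n)$, the choice $\epsilon=d/\ln n$ gives $\eta=A\epsilon\ln(1/\epsilon)\to0$, which is (1). For fixed $d$, the remainder is $O(\log\log n/\log n)$.
2. For fixed $d$ and small fixed $\eta$, the remainder $\epsilon=n^{-\eta/(Ad)}$ in the second lower bound is polynomially small. That bound therefore remains useful for Lipschitz constants $n^{o(1)}$.
3. The condition on $k$ is harmless. For $k<\epsilon^2n$, the empirical plug-in estimator already has error at most $\epsilon$.
4. Parts (b) and (c) say that $\hat S$ excludes everything outside the fiber. No valid procedure can exclude a neighborhood of a point of the fiber uniformly near $P$.

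The proof rests on two statements that do not mention $T$. For a random tuple $\tilde P$, let $\mathcal L(\tilde P)$ be the marginal law of the profile.

**Proposition 3.** *Under (2), $\|\hat G-G_P\|_{B_-}\le\delta/2$ with probability at least $1-1/n$.*

**Proposition 4.** *Assume (2). Let $P,Q$ have at most $k+1$ symbols each, and suppose $\|G_P-G_Q\|_{B_+}\le\delta$. Then there are random $\tilde P,\tilde Q\in\Pi$ such that*
$$\mathbb E\rho(P,\tilde P)+\mathbb E\rho(Q,\tilde Q)+\mathrm{TV}\big(\mathcal L(\tilde P),\mathcal L(\tilde Q)\big)\le C\epsilon. \tag{3}$$
*The law of $\tilde P$ does not depend on $Q$.*

*Proof of Theorem 1.* On the event of Proposition 3, $\hat S$ contains $P$, and any two of its members are feasible for $\omega(B_-)$. The midpoint then errs by at most $\omega(B_-)/2$. Off this event the error is at most 2, provided we output some value of $T$ when $\hat S$ is empty. This proves the upper bound.

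For the lower bound we may assume that $\hat T$ lies between $\inf T$ and $\sup T$. Let its worst-case mean squared error be $R$, and let $(P,Q)$ be feasible for $\omega(B_+)$. By (3), under the single law $\mathcal L(\tilde P)$, both $|\hat T-T(P)|$ and $|\hat T-T(Q)|$ have mean at most $\sqrt R+C\epsilon$. Hence $T(P)-T(Q)\le2\sqrt R+C\epsilon$.

To pass to $B_-$, put $\gamma=1-B_-/B_+\le8\eta$. Form $P^\gamma$ by multiplying every $p_i$ by $1-\gamma$ and adding the symbol $(\gamma,\dots,\gamma)$. Then $\rho(P,P^\gamma)\le2\gamma$ and
$$(G_{P^\gamma}-G_{Q^\gamma})(x)=(G_P-G_Q)((1-\gamma)x).$$
Applying Proposition 4 to $(P^\gamma,Q^\gamma)$ shows:
$$\text{for every }Q\in F(P),\text{ (3) holds with }C\eta\text{ in place of }C\epsilon, \tag{4}$$
again with the law of $\tilde P$ not depending on $Q$. The preceding argument now gives $\omega(B_-)\le2\sqrt R+C\eta$. ∎

*Proof of Corollary 2.* Part (b) follows from Proposition 3. For (c), with data from $\tilde Q$ the set $S$ contains $\tilde Q$ with probability at least $1-\alpha$. Now apply (4) and Markov's inequality.

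For the upper bound in (a), pick any $\hat P\in\hat S$ and use a nearly optimal $\mu$ for $F(\hat P)$. This fiber contains $P$ with probability at least $1-1/n$. For the lower bound, take any procedure and let $\mu$ be the law of its action under $\mathcal L(\tilde P)$. By (4), for every $Q\in F(P)$, the mean $\mathbb E_{y\sim\mu}\ell(Q,y)$ exceeds the worst-case risk of the procedure by at most $C\eta$. ∎

### 2.1 Comparison to Polyanskiy–Wu [PW19]

The deterministic theorem of [PW19] concerns sums over symbols under a convex constraint. It determines the quadratic risk within a factor 2400 and an additive parametric term. Its $\chi^2$-modulus is then analyzed separately for each problem.

Theorem 1 removes additivity and has constant one. It also replaces the $\chi^2$ constraint by a single explicit condition that serves all functionals.

It does not subsume [PW19]. It requires continuity, and its remainder is too large to recover their polynomial rates. It does not address the cost of optimizing $T$ over $\hat S$. Finally, it is specific to sampling, whereas [PW19] allows any kernel. Section 3 shows that some restriction on the kernel is unavoidable once linearity is dropped.

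### 2.2 Application: Testing a power law

Let $d=1$ and $k=\infty$. For each odd $j$, let $P_s$ have $\lfloor8s/(\pi^2j^4)\rfloor$ symbols of probability $j^2/s$. One further symbol carries the remaining mass, which is $O(s^{-1/4})$. Fix $b>0$ and let $r_s\to0$ with $r_s\ln s\to\infty$. We test
$$H_0:\rho(P,P_s)\le r_s\qquad\text{against}\qquad H_1:\rho(P,P_s)\ge b .$$

**Corollary 5.** *Suppose $n\ln n/s\to c\in(0,\infty)$.*

- *If $c\ge\pi^2/4$, then for every $b>0$ some test has vanishing error probabilities.*
- *If $c<\pi^2/4$ and $b<1-2\sqrt c/\pi$, then the error probabilities of every test sum to at least $1-o(1)$.*

Thus the sample complexity, in units of $s/\ln s$, tends to the finite limit $\pi^2/4$ as $b\to0$.

*Proof.* Take $\epsilon=1/\ln n$, so that $B_\pm/s\to c$. Put $\mu_Q=\sum_iq_i\delta_{\sqrt{sq_i}}$ and
$$g_\mu(y)=\int\frac{1-J(yz^2)}{z^2}\,\mu(dz),$$
so that $G_Q(sy)=s\,g_{\mu_Q}(y)$. For probability measures on $[0,\infty)$, the identity $(uJ')'=-J$ gives
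$$(yg_\mu')'=\int J(yz^2)\,d\mu=\frac2\pi\int_0^{2\sqrt y}\frac{\int\cos(vz)\,\mu(dz)}{\sqrt{4y-v^2}}\,dv .$$
The Abel transform is injective. Hence $g_\mu=g_{\mu'}$ on $[0,c]$ if and only if the cosine transforms of $\mu$ and $\mu'$ agree on $[0,2\sqrt c]$.

The measure $\mu_{P_s}$ is within $O(s^{-1/4})$ in total variation of $\mu_*=\sum_{j\text{ odd}}\frac8{\pi^2j^2}\delta_j$. The cosine transform of $\mu_*$ equals $1-2v/\pi$ on $[0,\pi]$.

Let $c\ge\pi^2/4$, and reject when $\hat S$ meets $H_1$. By Corollary 2(b), it suffices to show that $\rho(Q_s,P_s)\to0$ whenever $Q_s$ lies in the fiber of a member of $H_0$. Since $|J'|\le1$,
$$|G_{Q_s}(x)-G_{P_s}(x)|\le\delta(1+x)+r_sx\qquad\text{for }x\le B_-.$$
So any weak limit point $\mu$ of $\mu_{Q_s}$ on $[0,\infty]$ has $g_\mu=g_{\mu_*}$ on $(0,c)$. Dividing by $y$ and letting $y\to0$ shows that $\mu(\{\infty\})=0$.

It follows that $\int\cos(\pi z)\,d\mu=-1$, so $\mu$ is carried by the odd integers. Its cosine transform is then even and $2\pi$-periodic, whence $\mu=\mu_*$. By Kantorovich duality,
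$$\rho(Q_s,P_s)=\sup_f\int\frac{f(z^2)}{z^2}\,d(\mu_{Q_s}-\mu_{P_s}),$$
where $f$ ranges over 1-Lipschitz functions with $f(0)=0$. The integrands are bounded by 1 and equicontinuous on compact subsets of $(0,\infty)$. The supremum therefore tends to zero.

Now let $c<\pi^2/4$, and choose $2\sqrt c/\pi<\theta<1-b$. For odd $j$, give $Q_s$ exactly $\lfloor8\theta^3s/(\pi^2j^4)\rfloor$ symbols of probability $j^2/(\theta^2s)$. Spread the remaining mass equally over $s^2$ symbols. Let $\mu'$ be $(1-\theta)\delta_0$ plus $\theta$ times the dilation of $\mu_*$ by $1/\theta$. Then $G_{Q_s}(x)=s\,g_{\mu'}(x/s)+O(xs^{-1/4})$ for $x\le B_+$.

The cosine transform of $\mu'$ is $1-2v/\pi$ on $[0,\pi\theta]$. Hence $\|G_{P_s}-G_{Q_s}\|_{B_+}=O(s^{-1/4})\le\delta$ for large $s$. Summing the 1-Lipschitz function $\min(p,s^{-2})$ over symbols gives $\rho(P_s,Q_s)\ge1-\theta-o(1)$. Proposition 4 now yields asymptotically indistinguishable priors, which lie in $H_0$ and $H_1$ with probability tending to one. ∎

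## 3 Many populations

Take $k=\infty$. To discuss arbitrary $d$, we state Le Cam's bound in its robust form, with no reference to $G$. Let $\Omega(r)$ be the supremum of $T(P)-T(Q)$ over pairs for which every test between the $\rho$-balls of radius $r$ around $P$ and $Q$ has error probabilities summing to at least $1-r$.

**Theorem 6.**

*(a) If $d=o(\log n)$, there is $r_n\to0$ such that $\sqrt{R^*(n)}=\frac12\Omega(r_n)+o(1)$, uniformly over 1-Lipschitz $T$.*

*(b) For every $c>0$ there is $c'>0$ with the following property. For all large $n$ and all $d\ge c\ln n$, some 1-Lipschitz $T$ has $\sqrt{R^*(n)}\ge c'$, although $\Omega(r)\le2r+4/\sqrt{nd}$ for all $r\le1/2$.*

*Proof.* (a) Given $\hat T$, decide for $P$ with probability $\frac{\hat T-T(Q)}{T(P)-T(Q)}$, clipped to $[0,1]$. This test shows that $(1-r)\Omega(r)\le2\sqrt{R^*(n)}+2r$. Conversely, take $\epsilon=d/\ln n$ and $r_n=\eta^{1/3}$. By (4) and Markov's inequality, $\omega(B_-)\le\Omega(r_n)$ for large $n$. Now apply Theorem 1.

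(b) *Functionals with a small two-point bound.* For 1-Lipschitz $\psi$ on $\mathbb Z_+^d$ with $\psi(0)=0$, let $S_\psi=\frac1{nd}\sum_i\psi(N_i)$. Define the pseudometric
$$D(P,Q)=\sup_\psi(\mathbb E_PS_\psi-\mathbb E_QS_\psi).$$
Changing one observation moves $S_\psi$ by at most $2/(nd)$. Hence $D\le\rho$ by coupling, and $\operatorname{Var}S_\psi\le1/(nd)$ by the Efron–Stein inequality. By Chebyshev's inequality, every $T$ that is 1-Lipschitz for $D$ satisfies the stated bound on $\Omega$.

*A large $D$-separated family.* Half of the populations will identify the symbols, and the other half will carry faint bits. Put
$$m=\lfloor d/2\rfloor,\qquad q=\lceil8e^{3/c}\rceil,\qquad \Lambda=10^4q,\qquad s=\lfloor n/(\Lambda q)\rfloor .$$
An $\ell_1$ ball of radius $m$ centered in $\mathbb Z^m$ has at most $8^m$ integer points, and $(q/8)^m\ge n$. So there are $v_1,\dots,v_s\in\{1,\dots,q\}^m$ at pairwise distance at least $m$.

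By random selection and Hoeffding's inequality, there is $\mathcal B\subset\{0,1\}^{s\times m}$ with $|\mathcal B|\ge e^{sm/100}$ such that any distinct $b,b'\in\mathcal B$ have at least $sm/8$ entries with $b_{ia}=0$ and $b'_{ia}=1$.

Let $\lambda_0\le1$ be a small absolute constant. In $P_b$, symbol $i\le s$ has probabilities $\Lambda v_i/n$ in the first $m$ populations and $\lambda_0b_i/n$ in the next $m$. Each population puts its remaining mass on a private symbol. Write $N'$ and $N''$ for these two blocks of a count vector, and set
$$\psi_b(N)=\max_{i\le s}\ \min\Big\{\big(\Lambda m/2-|N'-\Lambda v_i|\big)_+,\ \sum_{a:\,b_{ia}=0}N''_a\Big\}.$$
This function is 1-Lipschitz, and it vanishes at zero and on the private symbols. Note that $\mathbb E|N_i'-\Lambda v_i|\le m\sqrt{\Lambda q}=\Lambda m/100$, and that $N_i'$ and $N_i''$ are independent.

Under $P_b$, we can have $\psi_b(N_i)>0$ only if $|N'_i-\Lambda v_i|>\Lambda m/2$. Since $\psi_b(N_i)\le|N_i''|$,
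$$\sum_i\mathbb E\psi_b(N_i)\le0.02\,\lambda_0sm .$$
Under $P_{b'}$, let $Y_i=\sum_{a:\,b_{ia}=0}N''_{ia}$. Then $\mathbb EY_i^2\le2m\,\mathbb EY_i$ and $\min(\Lambda m/4,Y_i)\ge Y_i-Y_i^2/(\Lambda m)$. Therefore
$$\sum_i\mathbb E\psi_b(N_i)\ge0.96\,(1-2/\Lambda)\sum_i\mathbb EY_i\ge0.11\,\lambda_0sm .$$
Thus $D(P_b,P_{b'})\ge0.09\,\lambda_0sm/(nd)\ge4c'$ for some $c'>0$ depending only on $c$.

*A hard labeling.* Reveal the names of the symbols to the statistician. The $s\times m$ matrix $(N''_{ia})$ is then sufficient for $b$. With probability at least $0.9$, its entries sum to at most $10\lambda_0sm$. For small $\lambda_0$, there are at most $\sqrt{|\mathcal B|}$ such matrices.

Choose independent uniform labels $t_b\in\{0,4c'\}$. Fix a rule that guesses a label from each such matrix. Consider the probability that the matrix is of this kind and the guess is wrong, averaged over $b$. Its mean over the labels is at least $0.45$. By Hoeffding's inequality, it falls below $1/4$ with probability at most $e^{-0.08|\mathcal B|}$. There are at most $2^{\sqrt{|\mathcal B|}}$ rules, so for some labeling every rule has average error at least $1/4$.

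The functional $T(Q)=\min_b\{t_b+D(P_b,Q)\}$ is 1-Lipschitz for $D$ and satisfies $T(P_b)=t_b$. Rounding an estimator to the nearer label gives $R^*(n)\ge\frac14(2c')^2$. ∎

## 4 Additional proofs

In this section $K$ denotes quantities bounded by $\epsilon^{-Cd}$, where $C$ is absolute and independent of $A$. By (2), this covers $d$, $2^d$ and $\ln n$. Only finitely many such quantities occur, and $n\ge\delta^{-8}$. Taking $A$ large therefore ensures that $K\delta\le\epsilon^5$ and $K/\sqrt n\le\epsilon^5$ for all of them.

We use the classical facts $|J|\le1$, $|J'|\le1$ and, for $t\ge0$,
$$|L_j(t)|\le e^{t/2},\qquad L'_{j+1}=L_j'-L_j, \tag{5}$$
where $L_j(t)=\sum_l\binom jl(-t)^l/l!$; see [Sze75, §5.1 and (7.21.3)]. For vectors, write
$$L_j(t)=\prod_aL_{j_a}(t_a),\qquad J_t(\lambda)=\prod_aJ(t_a\lambda_a),\qquad \phi_j(\lambda)=\prod_ae^{-\lambda_a}\frac{\lambda_a^{j_a}}{j_a!}.$$
With integrals over $\mathbb R_+^d$,
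$$\sum_j\phi_j(\lambda)L_j(t)=J_t(\lambda), \tag{6}$$
$$\phi_j(\lambda)=\int e^{-|u|}L_j(u)J_u(\lambda)\,du,\qquad e^{-|u|}L_j(u)=\int\phi_j(\lambda)J_u(\lambda)\,d\lambda . \tag{7}$$
It suffices to check these for $d=1$. Identity (6) follows from the factorial moments of the Poisson law. For (7), multiply by $z^j$ and sum over $j$. Then use $\sum_jz^jL_j(u)=(1-z)^{-1}e^{-uz/(1-z)}$ and $\int_0^\infty e^{-su}J(u\lambda)\,du=e^{-\lambda/s}/s$.

### 4.1 Proof of Proposition 3

Fix $|x|\le B_-$ and put $t=x/n$, so that $e^{|t|/2}\le\delta^2\sqrt n$. By (5), $|L_{j+1}(u)-L_j(u)|\le ue^{u/2}$. Adding one observation from population $a$ therefore changes $\hat G(x)$ by at most $\delta^2x_a/\sqrt n$.

If the sample sizes were independent $\mathrm{Poi}(n)$ variables, $\hat G(x)$ would be unbiased by (6). Since $\mathbb E|\mathrm{Poi}(n)-n|\le\sqrt n$, the actual bias is at most $\delta^2|x|$. McDiarmid's inequality gives
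$$\mathbb P\big[|\hat G(x)-G_P(x)|>(1+4\ln n)\delta^2|x|\big]\le2e^{-8\ln^2n}.$$
Take a union bound over the points of the simplex whose coordinates are multiples of $1/(dn)$. There are at most $n^{4d}$ of them, and $d\le\ln n$, so the failure probability is at most $1/n$.

By (5), $|L_j'(u)|\le je^{u/2}$. So the partial derivatives of $\hat G$ on the simplex are at most $\sqrt n$ in absolute value, while those of $G_P$ are at most 1. Rounding down to the grid thus costs at most $2/\sqrt n$. Altogether,
$$\|\hat G-G_P\|_{B_-}\le(3+4\ln n)\delta^2\le\delta/2 .\qquad ∎$$

### 4.2 Proof of Proposition 4

For a signed measure $\sigma$ on $\mathbb R_+^d$, let $\|\sigma\|_W$ be the supremum of $\sigma(f)$ over 1-Lipschitz $f$ with $f(0)=0$. By Kantorovich duality, the $W$-distance between two finite point configurations is the cost of an optimal matching, after padding with points at the origin.

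Let $M=\lceil d/\epsilon^2\rceil$. The number of $j\in\mathbb Z_+^d$ with $|j|\le M$ is $\binom{M+d}d\le K$. The next lemma controls the $W$-norm at all scales through Poisson probabilities.

**Lemma 7.** *Let $g$ be 2-Lipschitz with $g(0)=0$. Then*
$$|\sigma(g)|\le8\epsilon\int|\lambda|\,d|\sigma|+2M^2\int_0^\infty\sum_{|j|=M}\big|\sigma(\phi_j(\beta\,\cdot))\big|\,\frac{d\beta}{\beta^2}.$$
*If also $|g(\lambda)|\le\epsilon|\lambda|$ for $|\lambda|\le M$, the last integral may be restricted to $\beta\le1$.*

*Proof.* For $\lambda\ne0$, take independent $Y\sim\mathrm{Multinomial}(M,\lambda/|\lambda|)$ and $\Gamma\sim\mathrm{Gamma}(M,1)$, and set $\beta=\Gamma/|\lambda|$. The pair $(Y,\beta)$ has density $(M/\beta)\phi_j(\beta\lambda)$ on $\{|j|=M\}\times(0,\infty)$. Moreover,
$$\frac{\mathbb E|Y/\beta-\lambda|}{|\lambda|}\le\mathbb E\Big|\frac M\Gamma-1\Big|+\mathbb E\Big|\frac YM-\frac\lambda{|\lambda|}\Big|\le\frac2{\sqrt M}+\sqrt{\frac dM}\le3\epsilon .$$
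Replace $g(\lambda)$ by $\mathbb Eg(Y/\beta)$, at a cost of $6\epsilon|\lambda|$. Then integrate against $\sigma$ and use $|g(j/\beta)|\le2M/\beta$. Under the extra assumption, the event $\beta>1$ contributes at most $\epsilon\,\mathbb E|Y/\beta|\le2\epsilon|\lambda|$. ∎

The construction gives the two tuples the same frequent symbols. Among the rare symbols, it cancels the low frequencies of their difference exactly. The high frequencies that remain are hidden by Poisson noise.

**Step 1: Frequencies.** Let $h=\sum_i\delta_{np_i}$ and $h'=\sum_i\delta_{nq_i}$, padded at the origin to have equal mass. Points at the origin are never counted as symbols. Put $\Delta=h'-h$ and $\tau=B_+/n$, so that $d\le\tau\le2d/\epsilon$ and $e^{-\tau/2}=\delta^2/\sqrt n$.

Define $\hat\Delta(t)=\Delta(J_t)=G_P(nt)-G_Q(nt)$. Since $0\le G_P(x),G_Q(x)\le|x|$,
$$|\hat\Delta(t)|\le n|t|\ \text{ for all }t,\qquad |\hat\Delta(t)|\le\delta(1+n|t|)\ \text{ for }|t|\le\tau. \tag{8}$$
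By (7), for $\beta>0$,
$$\Delta(\phi_j(\beta\,\cdot))=\int e^{-|u|}L_j(u)\hat\Delta(\beta u)\,du . \tag{9}$$
Let $\alpha=1+2\epsilon$. Since $\epsilon\tau\le2d$,
$$\int_{|u|>\tau/\alpha}|u|e^{-|u|/2}du\le e^{-(1-3\epsilon)\tau/2}\int|u|e^{-\epsilon|u|/2}du\le\frac{K\delta^2}{\sqrt n}. \tag{10}$$

Define the low-frequency part of $\Delta$, and a bound for it, by
$$w(\lambda)=\int_{|t|\le\tau}\hat\Delta(t)J_t(\lambda)\,dt,\qquad m=\delta(1+n\tau)\frac{\tau^d}{d!}.$$
Then $|w|\le m$ and $\delta n\le m\le K\delta n$. By the second identity in (7), $\int\phi_j(\alpha\lambda)w(\lambda)\,d\lambda$ equals the part of (9), at $\beta=\alpha$, over $\alpha|u|\le\tau$. So (5), (8) and (10) give, for every $j$,
$$\Big|\int\phi_j(\alpha\lambda)\,\big(\Delta(d\lambda)-w\,d\lambda\big)\Big|\le K\delta^2\sqrt n\le\frac{K\delta}{\sqrt n}\int\phi_j(\alpha\lambda)\,m\,d\lambda . \tag{11}$$
The last step uses $\int\phi_j(\alpha\lambda)\,d\lambda=\alpha^{-d}$.

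**Step 2: Construction.** With $Z\sim\mathrm{Poi}(\epsilon|\lambda|)$, define the cutoff
$$\chi(\lambda)=\mathbb E(1-Z/M)_+=\sum_{|l|<M}(1-|l|/M)\,\phi_l(\epsilon\lambda).$$
It satisfies
$$0\le1-\chi\le\frac{\epsilon|\lambda|}M,\qquad |\lambda||\partial_a\chi|\le1,\qquad |\lambda|^2\chi\le K,\qquad \int(1+|\lambda|^3)\chi\,d\lambda\le K. \tag{12}$$
The first bound is immediate. For the second, $|\lambda||\partial_a\chi|=\mathbb E[Z;Z\le M]/M$. For the third, $(\epsilon|\lambda|)^2\chi\le\mathbb E[Z(Z-1);Z\le M+2]$. For the last, each $\epsilon^d\phi_l(\epsilon\lambda)$ is a probability density under which $\epsilon|\lambda|\sim\mathrm{Gamma}(|l|+d,1)$.

Let $H$ be the random configuration that keeps each point $\lambda$ of $h$ independently with probability $1-\chi(\lambda)$, and also contains the point $\lambda_*=3\epsilon n(1,\dots,1)$. Let $\xi$ and $\xi'$ be $H$ plus an independent Poisson process with intensity, respectively,
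$$\nu=(1-3\epsilon)\chi\cdot(h+m\,d\lambda),\qquad \nu'=(1-3\epsilon)\chi\cdot(h'+(m-w)\,d\lambda).$$
Obtain $\tilde P$ from $\xi$, and $\tilde Q$ from $\xi'$, by normalizing each coordinate to sum to one. If some coordinate sum is zero, or there are more than $k$ symbols, use a fixed member of $\Pi$ instead. The law of $\tilde P$ does not involve $Q$.

By (2) and (12), the expected number of symbols in either configuration is at most
$$(1-3\epsilon)(k+1)+K\delta n+\epsilon nd/M+1\le(1-\epsilon)k .$$
The variance is at most the mean. So the number exceeds $k$ with probability at most $1/(\epsilon^2k)\le\epsilon$.

Let $v=\chi\cdot(2h+h'+2m\,d\lambda)$. By (12),
$$\operatorname{Var}\xi(g),\ \operatorname{Var}\xi'(g)\le\int g^2\,dv,\qquad \int|\lambda|^r\,dv\le Kn\quad(r=1,2,3). \tag{13}$$

**Step 3: The profiles are close.** First let each point $\lambda$ emit independent Poisson counts with means $(1+\epsilon)\lambda_a$. The contribution of $H$ has the same law on both sides. For the two Poisson processes, the numbers of points emitting the vectors $j$ are independent Poisson variables. Their means are
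$$z_j=\nu\big(\phi_j((1+\epsilon)\,\cdot)\big),\qquad z'_j=\nu'\big(\phi_j((1+\epsilon)\,\cdot)\big).$$

The product $\phi_l(\epsilon\lambda)\phi_j((1+\epsilon)\lambda)$ is a positive constant times $\phi_{j+l}(\alpha\lambda)$. Hence (11) implies $|z_j'-z_j|\le(K\delta/\sqrt n)\,z_j^0$, where $z_j^0\le z_j$ is the contribution of $m\,d\lambda$ to $z_j$. The Kullback–Leibler divergence between the two profiles is therefore at most
$$\sum_j\frac{(z_j'-z_j)^2}{z_j}\le\frac{K\delta^2}n\,m\int\chi\,d\lambda\le K\delta^3 .$$
By Pinsker's inequality, their total variation distance is at most $\epsilon$.

Next, keep $n$ uniformly chosen observations from each population, and declare failure if some population has fewer. This operation needs only the profile. Given the configuration and success, it produces the profile of $n$ independent draws from each normalized population.

Under $\xi$, each population total has mean at least $(1+\epsilon)n$, and variance at most $Kn$ by (13). Failure thus has probability at most $K/n\le\epsilon$ under $\xi$, and hence at most $2\epsilon$ under $\xi'$. A zero coordinate sum forces failure. Accounting for the exceptional events of Step 2, we obtain $\mathrm{TV}(\mathcal L(\tilde P),\mathcal L(\tilde Q))\le C\epsilon$.

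**Step 4: The frequent symbols agree.** We claim that
$$\|(1-\chi)\Delta\|_W\le C\epsilon nd. \tag{14}$$
Let $f$ be 1-Lipschitz with $f(0)=0$. By (12), $g=(1-\chi)f$ meets both hypotheses of Lemma 7. Since $\int|\lambda|\,d|\Delta|\le2nd$, it remains to bound the integral over $\beta\le1$. Split it at $\beta_0=\epsilon/(M^2nd)$.

For $\beta\le\beta_0$, use
$$\sum_{|j|=M}\phi_j(\beta\lambda)\le\min\{1,\beta^2|\lambda|^2\} \tag{15}$$
and $\int|\lambda|^2d|\Delta|\le2(nd)^2$. This range contributes at most $4\epsilon nd$.

For $\beta_0\le\beta\le1$, combining (5) and (8)–(10) gives $|\Delta(\phi_j(\beta\,\cdot))|\le K\delta(1+n\beta)$. This range contributes at most
$$K\delta\big(1/\beta_0+n\ln(1/\beta_0)\big)\le K\delta n\le\epsilon n .$$
This proves (14).

**Step 5: The perturbations are small.** We have
$$\mathbb E\xi'-h'=-3\epsilon\chi h'+(1-3\epsilon)(m-w)\chi\,d\lambda+\delta_{\lambda_*}-(1-\chi)\Delta .$$
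By (12) and (14), its $W$-norm is at most $C\epsilon nd$.

By (13) and (15), $\operatorname{Var}\xi'(\phi_j(\beta\,\cdot))\le Kn\min\{\beta,\beta^3\}$ for $|j|=M$. Lemma 7 therefore gives
$$\mathbb E\|\xi'-\mathbb E\xi'\|_W\le C\epsilon nd+K\sqrt n\int_0^\infty\min\{\beta^{-3/2},\beta^{-1/2}\}\,d\beta\le C\epsilon nd .$$

Rescaling each coordinate of $\xi'$ to sum to $n$ has matching cost at most $\sum_a|\xi'(\lambda_a)-n|\le\|\xi'-h'\|_W$. Outside the exceptional events of Step 2, we thus have $nd\,\rho(Q,\tilde Q)\le2\|\xi'-h'\|_W$. Those events have probability at most $3\epsilon$, so $\mathbb E\rho(Q,\tilde Q)\le C\epsilon$.

The bound for $\tilde P$ is the special case $Q=P$. Together with Step 3, this proves (3). ∎
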